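\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm,a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\clin}{c_{\mathrm{lin}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\allowdisplaybreaks

\title{An invariance principle for monostable fronts\\ in a random medium without the KPP condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the front of $u_t=u_{xx}+f(x,u)$ on the line, where $f$ is a random monostable reaction with finite range of dependence that need not satisfy the KPP condition. We prove an invariance principle for every pushed front, and for pulled fronts under the velocity condition used in the KPP case. The mean arrival times of pushed fronts are linear up to a bounded error. Pulled fronts stay almost surely within logarithmic distance of the position predicted by the linearized equation.
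\end{abstract}
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\subsection{Model and main results}
We are interested in the fluctuations of the front in the reaction--diffusion equation
\begin{equation}\label{eq:RD}
u_t=u_{xx}+f(x,u),\qquad t>0,\ x\in\R,
\end{equation}
where $f$ depends randomly on $x$ and is monostable, that is, positive between its zeros $u=0$ and $u=1$. Gaussian fluctuations are known for two classes of reactions. Nolen \cite{NolenIgn} proved them for ignition and bistable reactions, for which small values of $u$ do not grow. Drewitz and Schmitz \cite{DS} proved them under the KPP condition $f(x,u)\le f_u(x,0)u$, which makes the linearized equation an upper bound. Monostable reactions that violate the KPP condition, such as models of autocatalysis or of a weak Allee effect, have neither property, and their speed is in general not given by a formula. The main result of this paper is an invariance principle for this class.

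We now give the assumptions. There are deterministic $K\ge1$, $\alpha\in(0,1)$, $r\in\mathbb N$ and $f_0\in C^{1,\alpha}([0,1])$ such that the following hold.
\begin{itemize}
\item[(A1)] $f(x,0)=f(x,1)=0$, $|f_u|\le K$, and $|f_u(x,u)-f_u(y,v)|\le K(|x-y|^\alpha+|u-v|^\alpha)$.
\item[(A2)] $f(x,u)\ge f_0(u)$, where $f_0(0)=f_0(1)=0$, $f_0>0$ on $(0,1)$ and $f_0'(1)<0$.
\item[(A3)] The law of $f$ is invariant under integer shifts of $x$. With $\F_I:=\sigma(f(x,\cdot):x\in I)$, the $\sigma$-fields $\F_I$ and $\F_J$ are independent whenever $I,J\subseteq\R$ are at distance at least $r$.
\end{itemize}
The initial datum $u_0:\R\to[0,1]$ is deterministic and vanishes on a right half-line. We assume that the solution with datum $u_0$ and reaction $f_0$ tends to $1$ locally uniformly. This covers $\mathbf 1_{(-\infty,0]}$ and sufficiently large compactly supported data \cite{AW}. We fix $\theta\in(0,1)$ and define the front and its arrival times by
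\[
X(t):=0\vee\sup\{x:u(t,x)\ge\theta\},\qquad T_u(x):=\inf\{t\ge0:X(t)\ge x\}.
\]
By subadditivity $X(t)/t$ converges almost surely to a constant $c^*\in(0,\infty)$ that does not depend on $u_0$ or $\theta$, see Lemmata~\ref{Lem:Speed} and~\ref{Lem:Sandwich}.

Next, we introduce the speed of the linearized equation. Let $a(x):=f_u(x,0)\ge0$, and let $\Lambda\ge0$ be the supremum of the spectrum of $\partial_x^2+a$ on $L^2(\R)$. By ergodicity $\Lambda$ is almost surely constant, and we discard the exceptional null set. For $\gamma>\Lambda$ the equation $\varphi''+a\varphi=\gamma\varphi$ has a unique solution $\varphi_\gamma$ that is square integrable at $+\infty$ and has $\varphi_\gamma(0)=1$. It is positive, being a multiple of the Green function on each right half-line. We set
\begin{equation}\label{eq:clin}
\Phi_\gamma:=-\log\varphi_\gamma,\qquad \mu(\gamma):=\E[\Phi_\gamma(1)],\qquad \clin:=\inf_{\gamma>\Lambda}\frac{\gamma}{\mu(\gamma)}.
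\end{equation}
We call the front \emph{pushed} if $c^*>\clin$ and \emph{pulled} if $c^*=\clin$. For pulled fronts we need a condition on the linearization.
\begin{itemize}
\item[(V)] $a\ge a_0$ for a constant $a_0>0$, and the infimum in \eqref{eq:clin} is attained at some $\gamma^*>\Lambda$.
\end{itemize}
The second part of (V) corresponds to the velocity condition $v_0>v_c$ of \cite{CD,DS}.

\begin{Thm}\label{Thm:Main}
Assume (A1)--(A3), and assume that $c^*>\clin$ or that (V) holds. Then there is a $\sigma\in[0,\infty)$, independent of $u_0$ and $\theta$, such that
\[
\Big(\frac{X(nt)-c^*nt}{\sqrt n}\Big)_{t\ge0}
\]
converges in law, as $n\to\infty$, to $\sigma$ times a standard Brownian motion.\footnote{The function $X$ may jump. We mean that these processes differ from continuous processes converging in law in $C([0,\infty))$ by an error that tends to zero in probability, uniformly on compact intervals.}
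\end{Thm}

Thus under (V) the invariance principle holds whatever the shape of the nonlinearity, including at the transition between pulled and pushed fronts. The next theorem gives finer information in each regime.

\begin{Thm}\label{Thm:Fine}
Assume (A1)--(A3).
\begin{itemize}
\item[(a)] If $c^*>\clin$, then $\sup_{x\ge0}|\E[T_u(x)]-x/c^*|<\infty$.
\item[(b)] If (V) holds, then $c^*\ge\clin$. If moreover $c^*=\clin$, then there is a constant $C$ such that almost surely
\[
|\Phi_{\gamma^*}(X(t))-\gamma^*t|\le C\log t\quad\text{for all large }t,
\]
and $\sigma^2=(c^*)^3(\gamma^*)^{-2}\lim_{n\to\infty}n^{-1}\Var\Phi_{\gamma^*}(n)$.
\end{itemize}
\end{Thm}

Part (b) is a dichotomy. Either the nonlinearity increases the speed, or the front stays within $O(\log t)$ of the points where the solution $e^{\gamma^*t}\varphi_{\gamma^*}(x)$ of the linearized equation equals one.

In the standard product model the limit is not degenerate.

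\begin{Prop}\label{Prop:Pos}
In the situation of Theorem~\ref{Thm:Main} let $f(x,u)=\xi(x)F(u)$, where $F$ is deterministic and $\xi$ takes values in $[\xi_-,\xi_+]$ with $0<\xi_-<\xi_+$. Suppose that for all $\ell,\varepsilon>0$ both events $\{|\xi-\xi_\pm|\le\varepsilon\text{ on }[0,\ell]\}$ have positive probability. Then $\sigma>0$.
\end{Prop}

\begin{Rem}\label{Rem:Ex}
For $f=\xi(x)u^p(1-u)$ with $p>1$ we have $a\equiv0$ and $\clin=0$, so the front is always pushed. For the Hadeler--Rothe reaction $f=\xi(x)u(1-u)(1+\nu u)$ with $\xi_+<2\xi_-$, condition (V) holds, so Theorem~\ref{Thm:Main} applies to every $\nu\ge0$. This reaction is KPP only for $\nu\le1$. Its front is pulled for $\nu\le4\xi_-/\xi_+-2$ and pushed for large $\nu$. Hence both regimes contain non-KPP reactions. We check these claims in Section~\ref{Sec:Ex}.
\end{Rem}

Our results leave two questions open.
\begin{enumerate}
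\item[(i)] What are the fluctuations if the front is not pushed and (V) fails?
\item[(ii)] Can the finite range of dependence be replaced by a mixing condition?
\end{enumerate}
The case in (i) is also excluded in \cite{DS}. Regarding (ii), the KPP results of \cite{DS} allow $\psi$-mixing media, which we do not treat.

\subsection{Literature}
For homogeneous monostable reactions, Aronson and Weinberger \cite{AW} identified the spreading speed with the minimal speed of travelling waves. The distinction between pulled and pushed fronts goes back to \cite{HR,Stokes}. Pushed fronts are at $c^*t+O(1)$ \cite{Rothe}. Pulled fronts have a logarithmic delay, see \cite{Bramson} for KPP reactions and \cite{AHR,Giletti} for general ones. Theorem~\ref{Thm:Fine} is a counterpart of this picture in random media.

For random KPP reactions the formula \eqref{eq:clin} for the speed is due to G\"artner and Freidlin, see \cite[Chapter~7]{Freidlin} and also \cite{BN}. Nolen \cite{NolenKPP} proved a central limit theorem for slowly decaying data, whose fronts are faster than $\clin$. Steep data were treated by \v Cern\'y and Drewitz \cite{CD} on the lattice and by Drewitz and Schmitz \cite{DS} on the line. The latter paper is the closest to ours. For KPP reactions $\xi(x)F(u)$ it bounds the distance between the nonlinear and the linear front by $C\log t$ and deduces an invariance principle. Both \cite{CD} and \cite{DS} use branching particle systems. Tightness of the maximum of these systems is proved in \cite{CDO,Kriechbaum,CDal}.

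For random ignition reactions, Nolen and Ryzhik \cite{NR} proved a law of large numbers and constructed random travelling waves, see also \cite{Zlatos13}. The invariance principle for ignition and bistable waves is in \cite{NolenIgn}. Nadin \cite{Nadin} constructed critical waves for general heterogeneous reactions. Fluctuations of pushed fronts caused by a small time-dependent noise are studied in \cite{EFHP}. We know of no earlier limit theorem for the fluctuations of non-KPP monostable fronts in a fixed random medium.

\subsection{Structure of the paper}
Section~\ref{Sec:Prelim} introduces passage times and collects facts about the linearized equation. Section~\ref{Sec:Strategy} outlines the argument and credits the techniques it uses. Section~\ref{Sec:Main} derives the main results from two estimates on passage times. These estimates are the core of the paper and are proved in Section~\ref{Sec:Est}.

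\subsection{Notation}
The letters $i,j,k,l,n$ denote integers. The constants $c,C>0$, and those implied by $O(\cdot)$, are deterministic and may differ between occurrences. They may depend on the law of $f$, on $u_0$ and on $\theta$, but never on the endpoints of the intervals considered. We extend $f$ to $u>1$ by $f(x,u)=f_u(x,1)(u-1)$. By (A1) and (A2) there are $\kappa_*>0$ and $\delta_*\in(0,1/4]$ with
\begin{equation}\label{eq:Stable}
f_u(x,u)\le-\kappa_*\qquad\text{for }u\ge1-\delta_*.
\end{equation}
We use the parabolic comparison principle, Schauder estimates and the Harnack inequality without further reference.

\section{Passage times and exponential solutions}\label{Sec:Prelim}
\subsection{Passage times}
Let $\psi$ solve $\psi''=-\varepsilon_0f_0(\psi)$, $\psi(0)=1/2$, $\psi'(0)=0$ between its first zeros $\pm R_0$, and extend it by zero. We choose $\varepsilon_0\in(0,1)$ so small that $\psi\ge1/4$ on $[-1,1]$. We fix an integer $R>R_0$ and put $\psi_k:=\psi(\cdot-k)$ and $r':=2R+r$.

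\begin{Def}\label{Def:Tau}
For $i\le j\le\infty$ let $v^{i,j}$ solve \eqref{eq:RD} on $(i-R,j+R)$ with zero boundary values and datum $\psi_i$. Set $V:=v^{0,\infty}$ and, for $i\le j<\infty$ and $n\ge0$,
\[
\tau(i,j):=\inf\{t\ge0:v^{i,j}(t,\cdot)\ge\psi_j\},\qquad T(n):=\inf\{t\ge0:V(t,\cdot)\ge\psi_n\}.
\]
\end{Def}
Each $\psi_i$ is a stationary subsolution, so $v^{i,j}$ is nondecreasing in $t$. The time $\tau(i,j)$ is $\F_{[i-R,j+R]}$-measurable.

\begin{Lem}\label{Lem:Sub}
There is a constant $C_0$ with the following property. Let $v=v^{i,j}$, $k,l\in[i,j]$ and $v(t,\cdot)\ge\psi_k$. Then $v(t+C_0|l-k|,\cdot)\ge\psi_l$, and $v(t+\tau(k,l),\cdot)\ge\psi_l$ if $l\ge k$. In particular $\tau$ is subadditive, $\tau(i,j)\le C_0(j-i)$, and for $0\le i\le j$
\[
T(j)\le T(i)+\tau(i,j),\qquad |T(j)-T(i)|\le C_0(j-i).
\]
\end{Lem}
\begin{proof}
By comparison and reflection it suffices to show that $\tau(0,1)<\infty$ for the reaction $f_0$. In that case $v^{0,1}$ increases uniformly to a steady state $p\ge\psi$, which is positive on $(-R,1+R)$. Suppose that $p\ge\psi(\cdot-z)$ for some $z\in[0,1]$. Then the inequality is strict on the support of $\psi(\cdot-z)$, because at a contact point the difference would have second derivative $-(1-\varepsilon_0)f_0(p)<0$. The set of such $z$ is therefore open and closed in $[0,1]$. Hence $p>\psi_1$ on the support of $\psi_1$.
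\end{proof}

\begin{Lem}\label{Lem:Comp}
For every $\delta\in(0,1/2)$ there is a constant $C_\delta$, and there is a constant $\lambda>0$, such that every $v=v^{i,j}$ satisfies the following.
\begin{itemize}
\item[(a)] If $v(t,x)\ge\delta$, then $v(t+C_\delta+C_0|k-x|,\cdot)\ge\psi_k$ for all $k\in[i,j]$.
\item[(b)] If $t\ge C_\delta$, $x\in[i+C_\delta,j-C_\delta]$ and $\delta\le v(t,x)\le1-\delta$, then $v_t(t,x)\ge1/C_\delta$.
\item[(c)] If $0\le2\rho\le j-i$, then $v(2C_0\rho,i+\rho)\ge1-2e^{-\lambda\rho}$.
\end{itemize}
\end{Lem}
\begin{proof}
(a) We may assume $t\ge1$. By Lemma~\ref{Lem:Sub} it suffices to find one $k\in[i,j]$ with $|k-x|\le C$ and $v(t+C,\cdot)\ge\psi_k$. Suppose that this fails with $C=n$ for a reaction $f_n$, endpoints $i_n,j_n$ and a point $(t_n,x_n)$. Then $x_n-i_n\to\infty$. Translate $(t_n,x_n)$ to the origin and pass to a subsequential limit. We obtain a reaction satisfying (A1) and (A2), and a solution $v$ on $[0,\infty)\times(-\infty,b)$ that is nondecreasing in time and has $v(0,0)\ge\delta$. Here $b\in(0,\infty]$, since the solutions are uniformly Lipschitz for $t\ge1$.

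As $t\to\infty$, $v$ increases to a function $p\le1$ with $p''\le-f_0(p)$. Being bounded and concave on $(-\infty,b)$, $p$ is nonincreasing. Its limit at $-\infty$ is at least $\delta$ and is a zero of $f_0$, so it equals $1$. Thus $v>3/4$ on some closed interval of length $2R+2$ at some finite time. For large $n$ this contradicts the choice of the sequence.

(b) Otherwise the same procedure gives a solution $v$ on $\R^2$ with $v_t\ge0$, $v_t(0,0)=0$ and $v(0,0)\in[\delta,1-\delta]$. The function $v_t$ solves a linear equation with bounded coefficient, so it vanishes for $t\le0$ by the Harnack inequality. Then $v(0,\cdot)$ is bounded and concave on $\R$, hence constant. This contradicts $f_0>0$ on $(0,1)$.

(c) On the triangle $0\le x-i\le t/C_0\le2\rho$ we have $v\ge\psi_{\lfloor x\rfloor}(x)\ge1/4$, and so $f(x,v)\ge c(1-v)$. If $\lambda^2+\lambda/C_0\le c$, comparison gives $1-v\le e^{-\lambda(x-i)}+e^{\lambda(x-i-t/C_0)}$ on this triangle.
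\end{proof}

Since $V\le e^{(K+1)t-x+R}$, we have $\tau(0,n)\ge T(n)\ge cn-C$. We can therefore define $c^*\in(0,\infty)$ by
\begin{equation}\label{eq:cstar}
\frac1{c^*}:=\lim_{n\to\infty}\frac{\E[\tau(0,n)]}n=\inf_{n\ge1}\frac{\E[\tau(0,n)]}n .
\end{equation}
The next two lemmata show that this is the speed of $X$. Fix an integer $A_0\ge(K+1)C_0+3$ and set
\[
T^\sharp(i,n):=\inf\{t\ge0:v^{i,i+A_0n}(t,\cdot)\ge\psi_{i+n}\},\qquad n\ge1.
\]

\begin{Lem}\label{Lem:Speed}
We have $T(n)\le T^\sharp(0,n)\le T(n)+C$, and $T(n)/n\to1/c^*$ almost surely.
\end{Lem}
\begin{proof}
By comparison, $0\le V-v^{0,j}\le e^{(K+1)t+x-j-R}$ on $(-R,j+R)$. Taking $j=A_0n$, $x=n$ and $t=T(n)\le C_0n$ gives $v^{0,j}(T(n),n)\ge1/4$. Lemma~\ref{Lem:Comp}(a) now yields the first claim.

The times $\inf\{t:v^{i,\infty}(t,\cdot)\ge\psi_j\}$ are stationary and subadditive. By Kingman's theorem $T(n)/n$ converges almost surely to $\lim_n\E[T(n)]/n$, which is at most $1/c^*$. Conversely, $\tau(0,(k+A_0)n)\le\sum_{l=0}^{k-1}T^\sharp(ln,n)+C_0A_0n$. Taking expectations and letting $k\to\infty$ gives $n/c^*\le\E[T(n)]+C$.
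\end{proof}

Let $N(t):=\max\{n\ge0:T(n)\le t\}$ for $t\ge0$, and $N(t):=0$ for $t<0$. By Lemma~\ref{Lem:Sub},
\begin{equation}\label{eq:Inverse}
t-C_0\le T(N(t))\le t,\qquad t\ge0.
\end{equation}

\begin{Lem}\label{Lem:Sandwich}
There is a constant $C$ such that $N(t-C)-C\le X(t)\le N(t+C)+C$ for all $t\ge0$.
\end{Lem}
\begin{proof}
By the assumption on $u_0$ we have $u(t+C,\cdot)\ge V(t,\cdot)$. Moreover $V(T(n),n)\ge1/2$, so Lemma~\ref{Lem:Comp}(b) gives $V(T(n)+C,n)\ge\theta$ for $n\ge C$. This proves the lower bound.

For the upper bound let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,1/4]$ and $\chi=1$ on $[1/2,1]$. Put $\kappa:=\kappa_*\wedge\frac{\lambda}{2C_0}$ and $q(t):=\frac\theta2e^{-\kappa t}$. For large constants $A$ and $t_1$ consider, on $x\ge(t+t_1)/(2C_0)$,
\[
\bar u(t,x):=V+q(t)\chi(V),\qquad\text{where $V$ is evaluated at }\Big(t+t_1+A\int_0^tq,\;x\Big).
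\]
Since $V_t$, $f(x,V)$ and $\chi'$ are nonnegative,
\[
\bar u_t-\bar u_{xx}-f(x,\bar u)\ge AqV_t-q\chi''V_x^2-\kappa q\chi+f(x,V)-f(x,V+q\chi).
\]
The right-hand side is nonnegative where $V<1/4$, and by \eqref{eq:Stable} also where $V>1-\delta_*$. Elsewhere it is at least $q(A/C_{\delta_*}-C)\ge0$ by Lemma~\ref{Lem:Comp}(b). For large $t_1$, Lemma~\ref{Lem:Comp}(c) gives $\bar u\ge1$ on the lateral boundary, and $u_0$ vanishes on the initial boundary. Hence $u(t,x)\le V(t+C,x)+\theta/2$ in this region.

If $u(t,x)\ge\theta$ at a point of the region, then $T(\lfloor x\rfloor)\le t+C$ by Lemma~\ref{Lem:Comp}(a). Points to the left of the region satisfy $x\le N(t)+C$, because $N(t)\ge t/C_0-1$.
\end{proof}

\subsection{Exponential solutions of the linearized equation}
The function $m_\gamma:=\Phi_\gamma'$ solves the Riccati equation
\begin{equation}\label{eq:Riccati}
m_z'=m_z^2+a-z
\end{equation}
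with $z=\gamma$. Conversely, if $m_z$ solves \eqref{eq:Riccati} for some $z\in\mathbb C$, then $\exp(zt-\int_0^xm_z)$ solves $w_t=w_{xx}+aw$. Dots will denote derivatives in $z$.

\begin{Lem}\label{Lem:Lin}
Fix $\gamma>\Lambda$. The following hold with constants depending on $\gamma$.
\begin{itemize}
\item[(a)] $|m_\gamma|\le\sqrt\gamma$, and $\Phi_\gamma(y)-\Phi_\gamma(x)\ge c(y-x)-C$ for $x\le y$.
\item[(b)] On a deterministic complex disc around $\gamma$, the map $z\mapsto m_z(x)$ extends to a holomorphic, uniformly bounded family of solutions of \eqref{eq:Riccati}. For real $z$ in this disc, $c\le\dot m_z\le C$ and $-C\le\ddot m_z\le-c$.
\item[(c)] If two environments agree on $[x,x+\ell]$, then their values of $m_\gamma(x)$, and of $\dot m_\gamma(x)$, differ by at most $Ce^{-c\ell}$. In particular, for $i\le j$,
\begin{equation}\label{eq:Local}
\big|\Phi_\gamma(j)-\Phi_\gamma(i)-\E[\Phi_\gamma(j)-\Phi_\gamma(i)\mid\F_{[i,j]}]\big|\le C .
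\end{equation}
\end{itemize}
\end{Lem}
\begin{proof}
(a) We have $m_\gamma'\ge m_\gamma^2-\gamma$. A value $|m_\gamma|>\sqrt\gamma$ would thus force a blow-up to the right or to the left. Next, fix $\gamma'\in(\Lambda,\gamma)$. Integrating the derivative of the Wronskian gives
\[
m_\gamma(x)-m_{\gamma'}(x)=(\gamma-\gamma')\int_x^\infty\frac{\varphi_\gamma(y)\varphi_{\gamma'}(y)}{\varphi_\gamma(x)\varphi_{\gamma'}(x)}\,dy>0 .
\]
Hence $\varphi_\gamma/\varphi_{\gamma'}$ is decreasing, and the same identity shows that $I(x):=\int_x^\infty\varphi_\gamma^2$ satisfies $I\le C\varphi_\gamma^2=-CI'$. Also $I\ge c\varphi_\gamma^2$, since $|m_\gamma|\le\sqrt\gamma$. Therefore $\varphi_\gamma(y)^2\le Ce^{-c(y-x)}\varphi_\gamma(x)^2$ for $x\le y$.

(b) We set $m_z:=m_\gamma+p_z$, where
\[
p_z(x)=\int_x^\infty e^{-2(\Phi_\gamma(y)-\Phi_\gamma(x))}\big(z-\gamma-p_z(y)^2\big)\,dy .
\]
By (a), for small $|z-\gamma|$ the right-hand side is a contraction on a small ball of $L^\infty(\R)$. Its fixed point is holomorphic in $z$, real for real $z$, and of size $O(|z-\gamma|)$. The function $m_z$ solves \eqref{eq:Riccati}, and on a smaller disc
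\begin{equation}\label{eq:ReDecay}
\operatorname{Re}\int_x^ym_z\ge c(y-x)-C,\qquad x\le y.
\end{equation}
For real $z$ it therefore equals $\Phi_z'$. Differentiating at $z=\gamma$ gives
\begin{equation}\label{eq:Dots}
\dot m_\gamma(x)=\int_x^\infty e^{-2(\Phi_\gamma(y)-\Phi_\gamma(x))}dy,\qquad
\ddot m_\gamma(x)=-2\int_x^\infty e^{-2(\Phi_\gamma(y)-\Phi_\gamma(x))}\dot m_\gamma(y)^2dy .
\end{equation}
The bounds follow from (a) at $z=\gamma$, and from Cauchy's estimates on a smaller disc.

(c) The difference $p$ of the two solutions $m_z$ and $\tilde m_z$ satisfies $p'=(m_z+\tilde m_z)p$ on $[x,x+\ell]$. By \eqref{eq:ReDecay}, $|p(x)|\le Ce^{-c\ell}$ uniformly in $z$. Cauchy's estimate gives the same bound for the derivative.
\end{proof}

\section{Strategy of the proof}\label{Sec:Strategy}
By Lemma~\ref{Lem:Sandwich} it is enough to prove an invariance principle for $T(n)$. The times $\tau(i,j)$ are local and subadditive. What has to be controlled is the loss in the subadditive inequality. When we restart the solution from $\psi_i$, we discard its tail to the right of $i$, and for a monostable reaction this tail grows.

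For pushed fronts we show that the loss is of order one. The tail lies below an exponential solution of a linear equation, which travels more slowly than the front. The restarted front overtakes it, after which the tail costs only a bounded shift in time. The supersolutions used here and in Lemma~\ref{Lem:Sandwich} are of the type introduced by Fife and McLeod \cite{FM} and applied to homogeneous pushed fronts by Rothe \cite{Rothe}. Solutions that increase in time, lower bounds on their time derivative and exponential envelopes are tools from the theory of ignition fronts \cite{NR,Zlatos13,Zlatos17}.

For pulled fronts we compare $T$ with $L:=\Phi_{\gamma^*}/\gamma^*$. The bound $\tau(0,n)\le L(n)+O(\log n)$ requires a subsolution that lives in the region where $u$ is small. A wave packet of the linearized equation reaches $x$ at time $\int_0^x\dot m_{\gamma^*}$. This differs from $L(x)$ by a process $W(x)$ resembling a centered random walk, so the packet has to be steered past a rough random wall. Polynomial lower bounds for such barrier problems appear in \cite{MM,CD}. From Kriechbaum \cite[Section~5.1]{Kriechbaum} we take the device of clearing the wall on dyadic blocks, at a cost given by the sum of its squared normalized oscillations. We implement it with real parts of complex exponential solutions, which were used for periodic media in \cite{Hamel}.

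The opposite bound is immediate under the KPP condition, but in our setting the linearized equation gives no supersolution. We use a rare-stretch argument instead, as in the theory of disordered pinning models \cite{GT}. Suppose the front could gain much more than $\log n$ over $L$ on a stretch of length $n$, with probability at least $n^{-2}$. It could then travel from one such stretch to the next at a logarithmic cost, and we would have $c^*>\clin$.

\section{Proof of the main results assuming two passage time estimates}\label{Sec:Main}
The following two propositions are proved in Section~\ref{Sec:Est}.

\begin{Prop}\label{Prop:Pushed}
Let $c^*>\clin$. For $0\le i\le j$ consider the nonnegative variables
\[
\Delta(i,j):=T(i)+\tau(i,j)-T(j),\qquad \Delta(i):=T(i)-\min_{k\ge i}T(k).
\]
Then $\Pp[\Delta(i,j)+\Delta(i)>y]\le Ce^{-cy}$ for all $y\ge0$. If $a\equiv0$, then $\Delta(i,j)\le C$.
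\end{Prop}

\begin{Prop}\label{Prop:Delay}
Assume (V). Let $L:=\Phi_{\gamma^*}/\gamma^*$ and $\Gamma_M:=\max_{0\le i\le j\le M}\big(\tau(i,j)-L(j)+L(i)\big)\ge0$. Then $\E[e^{c\Gamma_M}]\le M^C$ for all integers $M\ge2$.
\end{Prop}

\subsection{An invariance principle for almost additive sequences}
The doubling argument in the next proof goes back to Hammersley \cite{Hammersley}.

\begin{Lem}\label{Lem:CLT}
Let $S(i,j)$, $i\le j$, be a family that is stationary under integer shifts, such that $S(i,j)$ is $\F_{[i-R,j+R]}$-measurable and $|S(i,j)|\le C(j-i)$. Let $(Y(n))_{n\ge0}$ satisfy $Y(0)=0$ and
\[
\sup_{0\le i\le j}\|Y(j)-Y(i)-S(i,j)\|_{L^4}<\infty .
\]
\begin{itemize}
\item[(a)] There is a $b\in\R$ with $\E[Y(n)]=bn+O(1)$.
\item[(b)] The limit $\bar\sigma^2:=\lim_nn^{-1}\Var Y(n)$ exists, and $n^{-1/2}(Y(\lfloor nt\rfloor)-bnt)_{t\ge0}$ converges in law to $\bar\sigma$ times a standard Brownian motion.
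\item[(c)] Suppose that $\bar\sigma=0$ and that $S(i,k)\le S(i,j)+S(j,k)+C$ for $0\le i\le j\le k$. Then there is a constant $C'$ such that almost surely $S(0,\ell)\ge b\ell-C'$ for all $\ell\in\mathbb N$.
\end{itemize}
\end{Lem}
\begin{proof}
(a) We have $\E[Y(i+n)]-\E[Y(i)]=\E[S(0,n)]+O(1)=\E[Y(n)]+O(1)$. Now apply Fekete's lemma to $\pm\E[Y(n)]+C$.

(b) Write $\bar Y$ and $\bar S$ for the centered variables, and let $q_p(n):=\max_{l\le n}\|\bar S(0,l)\|_{L^p}$. For $l\le2n$, cut $[0,l]$ in the middle and remove a gap of length $r'$. This shows that $\bar S(0,l)$ is within $C$ in $L^4$ of a sum of two independent variables $\bar S$ over intervals of length at most $n$. Hence
\[
q_2(2n)\le\sqrt2\,q_2(n)+C,\qquad q_4(2n)\le2^{1/4}q_4(n)+2q_2(n)+C .
\]
It follows that $q_2(n)\le C\sqrt n$, and then that $q_4(n)\le C\sqrt n$. Thus $\E|\bar Y(j)-\bar Y(i)|^4\le C(j-i)^2$. By Kolmogorov's criterion the rescaled, linearly interpolated processes are tight.

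For an integer $\ell\ge r'$ the variables $S_l:=\bar S(l\ell,(l+1)\ell-r')$ are i.i.d., and
\begin{equation}\label{eq:Blocks}
\Big\|\bar Y(k\ell)-\sum_{l=0}^{k-1}S_l\Big\|_{L^4}\le Ck .
\end{equation}
The cases $k=1,2$ give $\|\bar Y(2\ell)\|_{L^2}=\sqrt2\|\bar Y(\ell)\|_{L^2}+O(1)$. So $\ell^{-1/2}\|\bar Y(\ell)\|_{L^2}$ converges to some $\bar\sigma$ along the powers of two. Given $n$, let $\ell$ be the power of two in $[n^{3/4},2n^{3/4})$. For fixed $t$, \eqref{eq:Blocks} and the fourth moment bound show that $\bar Y(\lfloor nt\rfloor)$ is within $O(n^{3/8})$ in $L^4$ of $\sum_{0\le l<\lfloor nt/\ell\rfloor}S_l$. We have $\Var S_l=(\bar\sigma^2+o(1))\ell$ and $\E[S_l^4]\le C\ell^2$. This gives the convergence of the variances and, by Lyapunov's theorem, of the finite-dimensional distributions.

(c) Fix $\ell$. For $k=r'+l(\ell+r')$ with $l\ge0$ and $k+\ell+r'\le n$, let $\mathcal H_l:=\F_{[k-R,k+\ell+R]}$. We have
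\[
S(0,n)\le S(0,k-r')+S(k,k+\ell)+S(k+\ell+r',n)+C,
\]
and the first and third terms on the right are independent of $\mathcal H_l$. By (a),
\[
\E[\bar S(0,n)\mid\mathcal H_l]\le S(k,k+\ell)-b\ell+C''
\]
with $C''$ independent of $\ell$, $l$ and $n$. The left-hand side therefore has second moment at least $p:=\Pp[S(0,\ell)<b\ell-C''-1]$. The $\mathcal H_l$ are independent, so these conditional expectations are projections of $\bar S(0,n)$ onto orthogonal subspaces. Hence $\bar\sigma^2\ge p/(\ell+r')$, and $p=0$.
\end{proof}

\subsection{Pushed fronts}\label{Sec:PushedMain}
Let $c^*>\clin$. By Proposition~\ref{Prop:Pushed}, Lemma~\ref{Lem:CLT} applies to $Y=T$ and $S=\tau$, with $b=1/c^*$. In particular
\begin{equation}\label{eq:TCLT}
n^{-1/2}\big(T(\lfloor nt\rfloor)-nt/c^*\big)_{t\ge0}\ \text{ converges in law to $\bar\sigma$ times a standard Brownian motion.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Thm:Fine}(a) assuming Proposition~\ref{Prop:Pushed}]
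By Lemmata~\ref{Lem:Sub} and~\ref{Lem:Sandwich} there is an integer $l$ such that
\[
T(n)-\Delta(n-l)-C\le T_u(n)\le T(n)+C,\qquad n\ge l .
\]
Lemma~\ref{Lem:CLT}(a) and Proposition~\ref{Prop:Pushed} give $\E[T_u(n)]=n/c^*+O(1)$. This suffices because $T_u$ is monotone.
\end{proof}

\subsection{Pulled fronts}\label{Sec:PulledMain}
Assume (V). We have $\E[L(M)]=M/\clin$. Proposition~\ref{Prop:Delay} and Jensen's inequality give $\E[\Gamma_M]\le C\log M$. By \eqref{eq:cstar} it follows that $c^*\ge\clin$.

\begin{Lem}\label{Lem:Pulled}
If (V) holds and $c^*=\clin$, then almost surely $|T(n)-L(n)|\le C\log n$ for all large $n$.
\end{Lem}
\begin{proof}[Proof of Lemma~\ref{Lem:Pulled} assuming Proposition~\ref{Prop:Delay}]
We have $T(n)\le L(n)+\Gamma_n$ and $\Pp[\Gamma_n>C\log n]\le n^{-2}$. The upper bound on $T(n)$ follows by Borel--Cantelli.

For the lower bound fix $n\ge2$, and set $\ell:=A_0n+r'$ and $M:=n^2\ell$. For $i\in\{0,\ell,\dots,(n^2-1)\ell\}$ define the gain
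\[
g_i:=\E[L(i+n)-L(i)\mid\F_{[i,i+n]}]-T^\sharp(i,n).
\]
It is $\F_{[i-R,i+A_0n+R]}$-measurable, so these $n^2$ variables are i.i.d. By comparison and \eqref{eq:Local},
\[
\tau(0,M)\le\tau(0,i)+T^\sharp(i,n)+\tau(i+n,M)\le L(M)-g_i+2\Gamma_M+C .
\]
Thus $\max_ig_i\le L(M)-\tau(0,M)+2\Gamma_M+C$. The right-hand side is nonnegative by the definition of $\Gamma_M$. Its mean is at most $C\log n$, because \eqref{eq:cstar} and $c^*=\clin$ give $\E[\tau(0,M)]\ge\E[L(M)]$. By Markov's inequality,
\[
\big(1-\Pp[g_0>2C\log n]\big)^{n^2}=\Pp\big[\max_ig_i\le2C\log n\big]\ge\tfrac12 .
\]
Hence $\Pp[g_0>2C\log n]\le n^{-2}$. By Lemma~\ref{Lem:Speed} and \eqref{eq:Local} we have $g_0=L(n)-T(n)+O(1)$. We conclude by Borel--Cantelli.
\end{proof}

By \eqref{eq:Local}, Lemma~\ref{Lem:CLT} applies to
\begin{equation}\label{eq:SL}
Y=L,\qquad S(i,j)=\E[L(j)-L(i)\mid\F_{[i,j]}].
\end{equation}
Together with Lemma~\ref{Lem:Pulled} this shows that \eqref{eq:TCLT} also holds for pulled fronts under (V), with $\bar\sigma^2=\lim_nn^{-1}\Var L(n)$.

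\subsection{Proof of Theorems~\ref{Thm:Main} and~\ref{Thm:Fine}(b)}
By Sections~\ref{Sec:PushedMain} and~\ref{Sec:PulledMain}, \eqref{eq:TCLT} holds under the assumptions of Theorem~\ref{Thm:Main}. By \eqref{eq:Inverse},
\[
\frac{N(nt)-c^*nt}{\sqrt n}=-c^*\,\frac{T(N(nt))-N(nt)/c^*}{\sqrt n}+O(n^{-1/2}).
\]
By Lemma~\ref{Lem:Speed}, almost surely $N(nt)/n\to c^*t$ uniformly on compact intervals. A random time change in \eqref{eq:TCLT} shows that the left-hand side converges in law to a Brownian motion with variance $\sigma^2:=(c^*)^3\bar\sigma^2$ per unit time. Since the limit is continuous, the bounded shifts in Lemma~\ref{Lem:Sandwich} do not affect it. This proves Theorem~\ref{Thm:Main} and the formula for $\sigma^2$ in Theorem~\ref{Thm:Fine}(b).

In the pulled case, Lemma~\ref{Lem:Pulled} and \eqref{eq:Inverse} give $|L(N(t))-t|\le C\log t$ for large $t$. By Lemmata~\ref{Lem:Sandwich} and~\ref{Lem:Lin}(a) the same holds with $X(t)$ in place of $N(t)$. \hfill\qed

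\subsection{Proof of Proposition~\ref{Prop:Pos} and of the claims in Remark~\ref{Rem:Ex}}\label{Sec:Ex}
\begin{proof}[Proof of Proposition~\ref{Prop:Pos}]
We may take $f_0=\xi_-F$. Suppose that $\sigma=0$.

First let the front be pulled, so that (V) holds and $F'(0)>0$. Apply Lemma~\ref{Lem:CLT}(c) to \eqref{eq:SL} and to its negative. This gives $L(\ell)=\ell/c^*+O(1)$ almost surely. Test functions supported on long stretches where $\xi$ is close to $\xi_+$ show that $\Lambda=\xi_+F'(0)$. So $\varphi_{\gamma^*}$ is convex, and $0\le m_{\gamma^*}\le\sqrt{\gamma^*}$. Put $k_\pm:=(\gamma^*-\xi_\pm F'(0))^{1/2}>0$. Solving the equation for $\varphi_{\gamma^*}$ backwards from $\ell$ on the event $\{|\xi-\xi_\pm|\le\varepsilon\text{ on }[0,\ell]\}$ gives
\[
e^{\gamma^*L(\ell)}=\cosh(k_\pm\ell)+k_\pm^{-1}m_{\gamma^*}(\ell)\sinh(k_\pm\ell)+o(1)\qquad\text{as }\varepsilon\to0 .
\]
Letting $\ell\to\infty$ yields $k_+=\gamma^*/c^*=k_-$, which is false.

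Now let the front be pushed. Let $c_F>0$ be the minimal speed of travelling waves for $F$. A constant coefficient $\xi$ has spreading speed $\sqrt\xi\,c_F$ \cite{AW}. By Lemmata~\ref{Lem:Speed} and~\ref{Lem:Sandwich}, its passage times satisfy $\tau(0,\ell)/\ell\to1/(\sqrt\xi\,c_F)$. In the random medium, Lemma~\ref{Lem:CLT}(c) gives $\tau(0,\ell)\ge\ell/c^*-C$ almost surely. With positive probability $\tau(0,\ell)$ is at most the passage time for the constant coefficient $\xi_+-\varepsilon$. Hence
\begin{equation}\label{eq:TooFast}
c^*\ge c_+:=\sqrt{\xi_+}\,c_F .
\end{equation}

If $F'(0)=0$, then $\Delta(i,j)\le C$, so Lemma~\ref{Lem:CLT}(c) also applies to $-\tau$. The same reasoning gives $c^*\le\sqrt{\xi_-}\,c_F$, contradicting \eqref{eq:TooFast}.

If $F'(0)>0$, let $U$ be the decreasing wave with $U''+c_+U'+\xi_+F(U)=0$. Both $U$ and $1-U$ are positive solutions of linear equations with bounded coefficients, so $|U'|\le C\min\{U,1-U\}\le CF(U)$. Let $\mathcal K$ be the set of $k$ with $\xi\le(\xi_-+\xi_+)/2$ on $[k,k+1]$. It has positive density. Let $\chi\ge0$ be smooth, nonzero and supported in $(0,1)$, and let $\zeta$ be a primitive of $p:=1+\varepsilon\sum_{k\in\mathcal K}\chi(\cdot-k)$. Then $\bar u:=U(\zeta(x)-c_+t)$ satisfies
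\[
\bar u_t-\bar u_{xx}-\xi F(\bar u)=|U'|\,(c_+-c_+p^2+p')+(\xi_+p^2-\xi)F(U).
\]
This is nonnegative outside the cells $[k,k+1]$, $k\in\mathcal K$, and at least $(c-C\varepsilon)F(U)$ inside them. For small $\varepsilon$ and a suitable primitive we thus have $V\le\bar u$. Since $\lim_{x\to\infty}\zeta(x)/x>1$, we get $c^*<c_+$, again contradicting \eqref{eq:TooFast}.
\end{proof}

We turn to the Hadeler--Rothe reaction of Remark~\ref{Rem:Ex}, for which $a=\xi$ and $\xi_-\le\Lambda\le\xi_+<2\xi_-$. As in Lemma~\ref{Lem:Lin}(a) we have $|m_\gamma|\le(\gamma-\xi_-)^{1/2}$, and then \eqref{eq:Dots} gives $\mu'(\gamma)\ge\frac12(\gamma-\xi_-)^{-1/2}$. So $\gamma\mu'>\mu$ on $(\Lambda,2\xi_-)$, and $\gamma/\mu$ decreases there. As $\gamma/\mu\to\infty$ for $\gamma\to\infty$, condition (V) holds with $\gamma^*\ge2\xi_-$.

Since $\gamma^*>\xi_+$, the function $m_{\gamma^*}$ is nonnegative, and \eqref{eq:Riccati} then forces $m_{\gamma^*}^2\ge\gamma^*-\xi_+$. For $w=Ce^{\gamma^*t}\varphi_{\gamma^*}$, the function $\bar u=w/(1+w)$ solves
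\[
\bar u_t-\bar u_{xx}=\bar u(1-\bar u)(\xi+2m_{\gamma^*}^2\bar u).
\]
If $\nu\xi_+\le2(2\xi_--\xi_+)$, it is a supersolution moving at speed $\clin$, so the front is pulled. Finally, $c^*\ge(\xi_-\nu/2)^{1/2}$ by \cite{HR}, while $\clin$ does not depend on $\nu$. So the front is pushed for large $\nu$.

\section{Passage time estimates}\label{Sec:Est}
\subsection{Almost additivity for pushed fronts -- proof of Proposition~\ref{Prop:Pushed}}
Assume $c^*>\clin$. Choose $\gamma_0>\Lambda$ with $\gamma_0/\mu(\gamma_0)<c^*$, and put $b:=\sqrt{\gamma_0}\wedge\frac1{2C_0}$. Then choose $\kappa$ and $\delta$ such that
\[
0<\kappa\le\min\{\kappa_*,\lambda b,\gamma_0\},\qquad\frac{\gamma_0+2\kappa}{\mu(\gamma_0)}<c^*,\qquad 0<\delta\le\delta_*,\qquad f_u(x,u)\le a(x)+\kappa\ \text{ for }u\le2\delta .
\]
In this subsection we write $\Phi:=\Phi_{\gamma_0}$, $\gamma:=\gamma_0+\kappa$ and $H:=\Phi/(\gamma+\kappa)$. Let $\varphi^-$ be a positive solution of $\varphi''+a\varphi=\gamma_0\varphi$ that is square integrable at $-\infty$. By the mirror image of Lemma~\ref{Lem:Lin}(a), there is a constant $C_1\ge1$ with $\varphi^-(x)\le C_1\varphi^-(y)$ for $x\le y$. Both $e^{\gamma t-\Phi(x)}$ and $e^{\gamma t}\varphi^-(x)$ solve
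\begin{equation}\label{eq:LinK}
w_t=w_{xx}+(a+\kappa)w .
\end{equation}
On average $H$ increases faster than the passage times. We measure the local failure of this by
\begin{equation}\label{eq:D}
D(k):=1+\sup\big\{\tau(i,j)-H(j)+H(i):i\le j,\ k\in\{i,j\}\big\}\ge1 .
\end{equation}

\begin{Lem}\label{Lem:D}
We have $\Pp[D(k)>y]\le Ce^{-cy}$. If $a\equiv0$, then $\gamma_0$ can be chosen so that $D\equiv1$.
\end{Lem}
\begin{proof}
Since $\E[H(1)]>1/c^*$, we have $\E[\tau(0,\ell)-H(\ell)]\to-\infty$. Fix a large integer $\ell$. By subadditivity and \eqref{eq:Local}, $\tau(0,n\ell)-H(n\ell)$ is at most a sum of $n$ bounded, stationary, finitely dependent variables with negative mean. By Hoeffding's inequality, applied to finitely many independent subsequences, this sum is positive with probability at most $Ce^{-cn}$. It can exceed $y$ only if $n\ge cy$. Lengths that are not multiples of $\ell$ add a bounded error, and intervals ending at $0$ are treated in the same way. A union bound and stationarity give the first claim.

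If $a\equiv0$, then $H'=\sqrt{\gamma_0}/(\gamma_0+2\kappa)\ge1/(3\sqrt{\gamma_0})$, which exceeds $C_0$ for small $\gamma_0$.
\end{proof}

For $k\ge0$ let $T'(k):=\inf\{t\ge0:V(t,x)\ge\delta\text{ for some }x\ge k\}$. This is nondecreasing in $k$, and $T'(k)\le\min_{l\ge k}T(l)$. The infimum is attained, since $V\le e^{(K+1)t-x+R}$. We first bound the tail of $V$.

\begin{Lem}\label{Lem:Tail}
For $k\ge0$, $0\le t\le T'(k)$ and $x\ge-R$ we have
\begin{equation}\label{eq:Tail}
V(t,x)\le C\exp\big(\gamma(t-T(k)+D(k))-\Phi(x)+\Phi(k)\big).
\end{equation}
Moreover $T(k)-T'(k)\le CD(k)$.
\end{Lem}
\begin{proof}
Denote the right-hand side of \eqref{eq:Tail} by $w$. It solves \eqref{eq:LinK}. Suppose that $t<T'(k)$ and $V(t,x)\ge\delta$. Then $x<k$, and $l:=\lfloor x\rfloor\vee0$ satisfies $T(l)\le t+C$ by Lemma~\ref{Lem:Comp}(a). By \eqref{eq:D} and Lemma~\ref{Lem:Lin}(a),
\[
T(k)\le T(l)+\tau(l,k)\le t+D(k)+\gamma^{-1}(\Phi(k)-\Phi(x))+C .
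\]
The same bound holds for $t=0$ and $|x|\le R$, with $l=0$. If the constant in \eqref{eq:Tail} is large, then $w\ge1$ at all these points. Thus $V\le w$ initially. For $t<T'(k)$, wherever $V>w$ we have $V<\delta$, and hence $V_t\le V_{xx}+(a+\kappa)V$. The maximum principle gives \eqref{eq:Tail}.

For the second claim, evaluate \eqref{eq:Tail} at $t=T'(k)$ and a point $x\ge k$ with $V(t,x)\ge\delta$.
\end{proof}

The next lemma says that this tail does not help $V$ to outrun the restarted solution.

\begin{Lem}\label{Lem:Restart}
There is a constant $C_2\ge1$ such that, whenever $0\le i\le k\le j$ and $j-k\ge C_2D(k)$,
\[
T'(k)-T'(i)\ge\tau(i,j)-C\big(D(i)+j-k\big).
\]
\end{Lem}
\begin{proof}
Put $v:=v^{i,j}$, $\tilde V(t,x):=V(T'(i)+t,x)$, $t_*:=T'(k)-T'(i)$ and $\eta:=\delta/4$. We apply Lemma~\ref{Lem:Tail} at $i$ and at $k$, and use Lemma~\ref{Lem:Lin}(a). If $C_2\ge C_\delta$ is large enough, we get
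\begin{align}
\tilde V(0,x)&\le Ce^{\gamma D(i)-\Phi(x)+\Phi(i)},\label{eq:Init}\\
\tilde V(t,x)&\le C_1^{-1}\eta\,e^{\gamma(t-t_*)}\qquad\text{for }0\le t\le t_*,\ x\ge j+R.\label{eq:Right}
\end{align}

\emph{Step 1: The supersolution.} Fix $\rho_0\ge C_\delta$ with $2e^{-\lambda\rho_0}\le\eta$. Let $A_1$ be at least $\eta e^{\sqrt{\gamma_0}\rho_0}$ and at least the constant in \eqref{eq:Init}. Let $A_2$ be a large constant, depending on $\rho_0$ and $A_1$, and let $A_3:=(K+\kappa)C_\delta$. Define
\begin{align*}
w_1(t,x)&:=\min\big\{\eta e^{-\kappa t},\,A_1e^{\gamma(t+D(i))-\Phi(x)+\Phi(i)}\big\},&
w_2(t,x)&:=\frac{\eta}{C_1}e^{\gamma(t-t_*)}\frac{\varphi^-(x)}{\varphi^-(j+R)},\\
q(t)&:=\eta e^{-\kappa t}+\eta e^{\gamma(t-t_*)},&
\vartheta(t)&:=t+A_2D(i)+A_3\int_0^tq .
\end{align*}
We set $w:=w_1+w_2$ and $\bar u(t,x):=v(\vartheta(t),x)+w(t,x)$ on
\[
\mathcal R:=\{(t,x):0\le t\le t_*,\ i+\rho_0+bt\le x\le j+R\}.
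\]
There $0<w\le q\le\delta/2$. Also $\vartheta(t_*)\le t_*+CD(i)$.

By Lemma~\ref{Lem:Comp}(a) there is a constant $C_3$ such that $v(s,x)\ge\delta/2$ with $x\ge k$ implies $\tau(i,j)\le s+C_3(j-k)$. It suffices to show that $\vartheta(t_*)\ge\tau(i,j)-C_3(j-k)$. Suppose that this is false. Then for $t\le t_*$
\begin{equation}\label{eq:Contra}
\vartheta(t)<\tau(i,j)\le C_0(j-i)\qquad\text{and}\qquad v(\vartheta(t),x)<\delta/2\ \text{ for }x\ge k .
\end{equation}
We will show that $\tilde V\le\bar u$ on $\mathcal R$.

Call $(t,x)\in\mathcal R$ \emph{capped} if the first entry attains the minimum in $w_1$, that is, if
\begin{equation}\label{eq:Capped}
\Phi(x)-\Phi(i)\le(\gamma+\kappa)t+\gamma D(i)+\log(A_1/\eta).
\end{equation}
At a capped point let $l:=\lfloor x\rfloor\wedge j$. By \eqref{eq:D}, \eqref{eq:Capped} and Lemma~\ref{Lem:Lin}(a), for large $A_2$,
\[
\tau(i,l)\le H(l)-H(i)+D(i)\le t+2D(i)+C\le\vartheta(t).
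\]
By \eqref{eq:Contra} we have $l\ne j$, so $l=\lfloor x\rfloor$. Hence
\begin{equation}\label{eq:Behind}
v(\vartheta(t),x)\ge\psi_l(x)\ge1/4\ge\delta\qquad\text{at every capped point.}
\end{equation}

\emph{Step 2: The differential inequality.} Fix a point of $\mathcal R$, and replace $w_1$ by an entry that attains the minimum there. Then
\[
\bar u_t-\bar u_{xx}-f(x,\bar u)=A_3q\,v_t+(w_t-w_{xx})-\big(f(x,v+w)-f(x,v)\big),
\]
where $v$ and $v_t\ge0$ are evaluated at $(\vartheta(t),x)$. For either entry, $w_t-w_{xx}\ge-\kappa w$. There are three cases.
\begin{itemize}
\item If $v<\delta$, the point is not capped, by \eqref{eq:Behind}. So $w_t-w_{xx}=(a+\kappa)w$, which is at least $f(x,v+w)-f(x,v)$.
\item If $v>1-\delta$, then $f(x,v+w)-f(x,v)\le-\kappa w$ by \eqref{eq:Stable}.
\item If $\delta\le v\le1-\delta$, then $i+C_\delta\le x<k\le j-C_\delta$ by \eqref{eq:Contra}. Since $\vartheta\ge A_2\ge C_\delta$, Lemma~\ref{Lem:Comp}(b) gives $A_3qv_t\ge(K+\kappa)w$.
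\end{itemize}
In each case the expression is nonnegative. Thus $\bar u$ is a minimum of two classical functions, each of which is a supersolution where it attains the minimum. The comparison principle applies to such a function.

\emph{Step 3: The parabolic boundary.} On $x=j+R$ we have $\bar u\ge w_2\ge\tilde V$ by \eqref{eq:Right}.

On the left boundary write $x=i+\rho$ with $\rho=\rho_0+bt$. Then $\Phi(x)-\Phi(i)\le\sqrt{\gamma_0}\rho_0+\gamma_0t$, so the point is capped. For large $A_2$ we have $2C_0\rho\le2C_0\rho_0+t\le\vartheta(t)$, and hence $2\rho\le j-i$ by \eqref{eq:Contra}. Lemma~\ref{Lem:Comp}(c) gives
\[
v(\vartheta(t),x)\ge1-2e^{-\lambda\rho}\ge1-\eta e^{-\kappa t},
\]
so that $\bar u\ge1$. By \eqref{eq:Contra} this also shows that the left boundary stays to the left of $k$.

At $t=0$, uncapped points satisfy $\bar u\ge w_1\ge\tilde V$ by \eqref{eq:Init}. At a capped point, $\rho:=x-i$ lies in $[\rho_0,CD(i)]$ by \eqref{eq:Capped} and Lemma~\ref{Lem:Lin}(a). So $2C_0\rho\le\vartheta(0)$ for large $A_2$, and we get $\bar u\ge1$ as before.

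\emph{Step 4: Conclusion.} By comparison, $\tilde V\le\bar u$ on $\mathcal R$. With \eqref{eq:Contra} this gives $\tilde V(t_*,x)<\delta$ for $k\le x\le j+R$. By \eqref{eq:Right} the same holds for $x\ge j+R$. This contradicts the definition of $T'(k)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Pushed}]
By Lemma~\ref{Lem:Tail}, $\Delta(i)\le T(i)-T'(i)\le CD(i)$. Let $\ell$ be the smallest positive integer with $\ell\ge C_2D(j-\ell)$. By Lemma~\ref{Lem:D},
\[
\Pp[\ell>n]\le\Pp[D(j-n)>n/C_2]\le Ce^{-cn}.
\]
If $j-\ell<i$, then $\Delta(i,j)\le2C_0\ell$ by Lemma~\ref{Lem:Sub}. Otherwise Lemma~\ref{Lem:Restart} with $k=j-\ell$ and Lemma~\ref{Lem:Tail} give
\[
T(j)\ge T'(k)\ge T(i)+\tau(i,j)-C(D(i)+\ell).
\]
In both cases $\Delta(i,j)\le C(D(i)+\ell)$. The claims follow from Lemma~\ref{Lem:D}.
\end{proof}

\subsection{Following the linear front -- proof of Proposition~\ref{Prop:Delay}}
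Assume (V). In this subsection we write $\gamma:=\gamma^*$ and
\begin{equation}\label{eq:W}
G(x):=\int_0^x\dot m_\gamma,\qquad W:=G-L .
\end{equation}
The function $W$ is uniformly Lipschitz. Since $\gamma$ is an interior minimizer in \eqref{eq:clin}, we have $\E[W(1)]=\mu'(\gamma)-\mu(\gamma)/\gamma=0$.

Let $n\ge6$ and choose $k$ with $2^k\le n/3<2^{k+1}$. Let $x_0<\dots<x_J$ be the points
\[
0,\,1,\,2,\,4,\,\dots,\,2^k,\ n-2^k,\,\dots,\,n-2,\,n-1,\,n .
\]
Then $c\log n\le J\le C\log n$. The lengths $\ell_j:=x_{j+1}-x_j$ are unimodal in $j$, and neighbouring lengths differ by a factor of at most $8$. Every block $[x_j,x_{j+1}]$ other than the first and the last is at distance at least $\ell_j/4$ from $\{0,n\}$. We set
\begin{equation}\label{eq:Q}
h_j:=\sqrt{\ell_j},\qquad Z_j:=1+h_j^{-1}\osc_{[x_j,x_{j+1}]}W,\qquad Q:=\sum_{j=0}^{J-1}Z_j^2\ge J .
\end{equation}

\begin{Lem}\label{Lem:Q}
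We have $\E[e^{cQ}]\le n^C$.
\end{Lem}

\begin{Lem}\label{Lem:Det}
We have $\tau(0,n)\le L(n)+CQ$.
\end{Lem}

\begin{proof}[Proof of Proposition~\ref{Prop:Delay} assuming Lemmata~\ref{Lem:Q} and~\ref{Lem:Det}]
By stationarity, $\E[e^{c(\tau(i,j)-L(j)+L(i))}]\le M^C$ for all $0\le i\le j\le M$. For $j-i<6$ this holds because the exponent is bounded. Now sum over $i$ and $j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:Q}]
Let $\mathcal G_k:=\F_{[k,\infty)}$ and $\omega_i:=W(i+1)-W(i)$. The variable $\omega_i$ is bounded, centered and $\mathcal G_i$-measurable. By Lemma~\ref{Lem:Lin}(c) and (A3), $|\E[\omega_i\mid\mathcal G_k]|\le Ce^{-c(k-i)}$ for $k>i$. Hence $g_k:=\sum_{i<k}\E[\omega_i\mid\mathcal G_k]$ is bounded. The variable $\omega_k+g_k-g_{k+1}$ is bounded and $\mathcal G_k$-measurable, and it has mean zero given $\mathcal G_{k+1}$.

Read from right to left, the increments of $W$ therefore sum to a martingale with bounded steps, up to a bounded error. The maximal Azuma--Hoeffding inequality gives $\E[e^{cZ_j^2}\mid\mathcal G_{x_{j+1}}]\le C$. The variables $Z_{j+1},\dots,Z_{J-1}$ are $\mathcal G_{x_{j+1}}$-measurable. Conditioning successively for $j=0,1,\dots$ gives $\E[e^{cQ}]\le C^J$.
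\end{proof}

The proof of Lemma~\ref{Lem:Det} is deterministic. Let $A$ be a large constant, and call block $j$ \emph{long} if $\ell_j\ge AQ$. If no block is long, then $n\le3AQ$ and the claim follows from Lemmata~\ref{Lem:Sub} and~\ref{Lem:Lin}(a). Otherwise the long blocks are those with $j_0\le j<j_1$, for some $1\le j_0<j_1\le J-1$, and
\begin{equation}\label{eq:Ends}
x_{j_0}\le2AQ,\qquad n-x_{j_1}\le2AQ,\qquad \ell_{j_0}\vee\ell_{j_1}\le8AQ .
\end{equation}
Let $v:=v^{0,n}$, and let $t_0>0$ be a time to be chosen. For $j_0\le j\le j_1$ we put
\[
d_j:=3(Z_{j-1}+Z_j)h_j\le6\sqrt Q\,h_j,\qquad s_j:=t_0+L(x_j)-d_j .
\]
Our subsolution will pass $x_j$ around time $s_j$, which is $d_j$ earlier than the delayed linear front $t=t_0+L(x)$. Consider the property
\[
\mathrm P_j(B):\qquad s_j\ge h_j\quad\text{and}\quad v(t,x_j)\ge\exp\big(-B+\gamma(t-t_0-L(x_j))\big)\ \text{ whenever }|t-s_j|\le h_j .
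\]
For long blocks we define the cost $E_j:=(d_j+d_{j+1})^2/\ell_j$. Then $E_j\ge1$ and $\sum_jE_j\le CQ$.

\begin{Lem}\label{Lem:Step}
If $A$ is large enough, there is a constant $C_4\ge1$ such that for every long block $j$ and every $B\ge C_4Q$, the property $\mathrm P_j(B)$ implies $\mathrm P_{j+1}(B+C_4E_j)$.
\end{Lem}
\begin{proof}
Write $y=x_j$, $y'=x_{j+1}$, $\ell=\ell_j$ and $h=h_j$. Fix $t'$ with $|t'-s_{j+1}|\le h_{j+1}$. We construct a subsolution in a channel that leads from $(s_j,y)$ to $(t',y')$. The constants in this proof do not depend on $A$.

\emph{Step 1: Aiming the channel.} Let $\beta:=2/h$ and $z:=\gamma+\varepsilon+\mathrm i\beta$, where $\varepsilon$ is real and small. The family $m_z$ is holomorphic, bounded and real for real $z$. Therefore
\begin{equation}\label{eq:Taylor}
\beta^{-1}\operatorname{Im}m_z=\dot m_{\gamma+\varepsilon}+O(\ell^{-1}),\qquad
\operatorname{Re}m_z=m_\gamma+\varepsilon\dot m_\gamma+O(\varepsilon^2+\ell^{-1}).
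\end{equation}
Put $\Theta(x):=\beta^{-1}\int_y^x\operatorname{Im}m_z$. For large $A$ we have $c\le\Theta'\le C$, and for $y\le x\le y+2\ell$
\begin{equation}\label{eq:Theta}
\Theta(x)=G(x)-G(y)+I(x)+O(1),\qquad I(x):=\int_y^x(\dot m_{\gamma+\varepsilon}-\dot m_\gamma).
\end{equation}
By Lemma~\ref{Lem:Lin}(b), $I'$ lies between $-c\varepsilon$ and $-C\varepsilon$. In particular $I$ is monotone. On the other hand,
\[
t'-s_j-\big(G(y')-G(y)\big)=(t'-s_{j+1})+d_j-d_{j+1}-\big(W(y')-W(y)\big)=O(d_j+d_{j+1}).
\]
Since $(d_j+d_{j+1})/\ell\le C/\sqrt A$ is small, the intermediate value theorem provides an $\varepsilon$ with
\begin{equation}\label{eq:Aim}
s_j+\Theta(y')=t',\qquad|\varepsilon|\le C(d_j+d_{j+1})/\ell,\qquad\text{and so}\quad\varepsilon^2\ell\le CE_j .
\end{equation}
In particular $t'\ge s_j\ge0$. As $t'$ was arbitrary, $s_{j+1}\ge h_{j+1}$. Define
\[
\mathcal C:=\{(t,x):x\ge y,\ t\le t',\ |t-s_j-\Theta(x)|\le\pi h/4\}.
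\]
On $\mathcal C$ we have $0\le s_j-h\le t\le s_j+C\ell$. For large $A$ we also have $x\le y'+Ch\le\min\{n,y+2\ell\}$.

\emph{Step 2: The channel stays ahead of the front.} We claim that
\begin{equation}\label{eq:Ahead}
t-t_0-L(x)\le C\qquad\text{on }\mathcal C .
\end{equation}
For $x\ge y'$ this follows from $t\le t'\le t_0+L(y')$ and Lemma~\ref{Lem:Lin}(a). For $x\in[y,y']$ let $p(x):=s_j+\Theta(x)-t_0-L(x)$. By \eqref{eq:Theta}, $p-W$ is within $O(1)$ of a monotone function. Hence
\[
p(x)\le\max\{p(y),p(y')\}+\osc_{[y,y']}W+C .
\]
We have $p(y)=-d_j$ and $p(y')\le h_{j+1}-d_{j+1}\le-3Z_jh_{j+1}$. Both are at most $-Z_jh=-h-\osc_{[y,y']}W$. So $p(x)+h\le C$, which proves \eqref{eq:Ahead}.

\emph{Step 3: The subsolution.} Let
\[
\underline u(t,x):=\exp\Big(-B-\gamma d_j-|\varepsilon|h-\frac{t-s_j+h}{\ell}\Big)\operatorname{Re}\exp\Big(z(t-s_j)-\int_y^xm_z\Big).
\]
It solves $\underline u_t=\underline u_{xx}+(a-1/\ell)\underline u$. On $\mathcal C$, \eqref{eq:Theta} and \eqref{eq:Aim} give
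\[
\varepsilon\big(t-s_j-G(x)+G(y)\big)=O(|\varepsilon|h+\varepsilon^2\ell)=O(E_j).
\]
Together with \eqref{eq:Taylor} this yields
\begin{equation}\label{eq:Packet}
\underline u(t,x)=\exp\big(-B+\gamma(t-t_0-L(x))+O(E_j)\big)\cos\big(\beta(t-s_j-\Theta(x))\big)\qquad\text{on }\mathcal C .
\end{equation}
Thus $\underline u\ge0$ on $\mathcal C$, and $\underline u$ vanishes on the two curved sides of $\mathcal C$.

Recall that $E_j\le CQ$ and $Q\ge c\log n$. If $C_4$ is large, then \eqref{eq:Ahead} and \eqref{eq:Packet} give $\underline u\le e^{-B+CQ}\le(Kn)^{-1/\alpha}$ on $\mathcal C$. By (A1),
\[
f(x,\underline u)\ge a\underline u-K\underline u^{1+\alpha}\ge(a-1/\ell)\underline u,
\]
so $\underline u$ is a subsolution of \eqref{eq:RD} on $\mathcal C$. On the side $x=y$ we have $\underline u\le\exp(-B-\gamma d_j+\gamma(t-s_j))\le v$ by $\mathrm P_j(B)$. Hence $v\ge\underline u$ on $\mathcal C$. At $(t',y')$ the cosine in \eqref{eq:Packet} equals one, which gives the bound required in $\mathrm P_{j+1}(B+C_4E_j)$.
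\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:Det}]
By \eqref{eq:Ends}, the numbers $x_{j_0}$, $h_{j_0}$, $d_{j_0}$ and $d_{j_1}$ are at most $CQ$. We can therefore choose $t_0=CQ$ so that $s_{j_0}-h_{j_0}\ge C_0x_{j_0}$. For $|t-s_{j_0}|\le h_{j_0}$ we then have $v(t,x_{j_0})\ge1/2$ by Lemma~\ref{Lem:Sub}, and $t-t_0-L(x_{j_0})\le0$. So $\mathrm P_{j_0}(C_4Q)$ holds.

Iterating Lemma~\ref{Lem:Step} gives $\mathrm P_{j_1}(CQ)$. With $y:=x_{j_1}$ and $s:=s_{j_1}$ we obtain
\[
v(s,y)\ge e^{-CQ},\qquad 1\le s\le L(n)+CQ .
\]
It remains to let this value grow. Put $R_1:=\pi/\sqrt{a_0}$, and choose $\delta_1\in(0,1/2)$ with $f(x,u)\ge a_0u/2$ for $u\le\delta_1$. The point $y$ is at distance at least $A/4$ from $\{0,n\}$, and we may assume $A/4>R_1+1$. By the Harnack inequality, $v(s+1,\cdot)\ge\delta_1e^{-C'Q}$ on $[y-R_1,y+R_1]$ for some constant $C'$. On this interval
\[
\delta_1e^{-C'Q+a_0t/4}\cos\frac{\pi(x-y)}{2R_1}
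\]
is a subsolution for $0\le t\le4C'Q/a_0$. Hence $v(s+CQ,y)\ge\delta_1$. Lemma~\ref{Lem:Comp}(a) and \eqref{eq:Ends} now give
\[
\tau(0,n)\le s+CQ+C_{\delta_1}+C_0(n-y)\le L(n)+CQ.\qedhere
\]
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}
\bibitem{AHR} J.~An, C.~Henderson and L.~Ryzhik. Quantitative steepness, semi-FKPP reactions, and pushmi-pullyu fronts. \emph{Arch. Ration. Mech. Anal.} 247 (2023).
\bibitem{AW} D.~G.~Aronson and H.~F.~Weinberger. Multidimensional nonlinear diffusion arising in population genetics. \emph{Adv. Math.} 30 (1978).
\bibitem{BN} H.~Berestycki and G.~Nadin. Spreading speeds for one-dimensional monostable reaction-diffusion equations. \emph{J. Math. Phys.} 53 (2012).
\bibitem{Bramson} M.~Bramson. Convergence of solutions of the Kolmogorov equation to travelling waves. \emph{Mem. Amer. Math. Soc.} 44 (1983).
\bibitem{CDal} J.~\v Cern\'y and F.~Dalessi. Tightness of the maximum of branching random walk in random environment and zero-crossings of solutions to discrete parabolic differential equations. arXiv:2601.09214.
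\bibitem{CD} J.~\v Cern\'y and A.~Drewitz. Quenched invariance principles for the maximal particle in branching random walk in random environment and the parabolic Anderson model. \emph{Ann. Probab.} 48 (2020).
\bibitem{CDO} J.~\v Cern\'y, A.~Drewitz and P.~Oswald. On the tightness of the maximum of branching Brownian motion in random environment. \emph{Ann. Probab.} 53 (2025).
\bibitem{DS} A.~Drewitz and L.~Schmitz. Invariance principles and log-distance of F-KPP fronts in a random medium. \emph{Arch. Ration. Mech. Anal.} 246 (2022). arXiv:2102.01047.
\bibitem{EFHP} A.~Etheridge, R.~Forien, T.~Hughes and S.~Penington. Fluctuations for fully pushed stochastic fronts. arXiv:2604.00128.
\bibitem{FM} P.~C.~Fife and J.~B.~McLeod. The approach of solutions of nonlinear diffusion equations to travelling front solutions. \emph{Arch. Ration. Mech. Anal.} 65 (1977).
\bibitem{Freidlin} M.~Freidlin. \emph{Functional Integration and Partial Differential Equations}. Princeton University Press, 1985.
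\bibitem{GT} G.~Giacomin and F.~L.~Toninelli. Smoothing effect of quenched disorder on polymer depinning transitions. \emph{Comm. Math. Phys.} 266 (2006).
\bibitem{Giletti} T.~Giletti. Monostable pulled fronts and logarithmic drifts. \emph{NoDEA Nonlinear Differential Equations Appl.} 29 (2022).
\bibitem{HR} K.~P.~Hadeler and F.~Rothe. Travelling fronts in nonlinear diffusion equations. \emph{J. Math. Biol.} 2 (1975).
\bibitem{Hamel} F.~Hamel. Qualitative properties of monostable pulsating fronts: exponential decay and monotonicity. \emph{J. Math. Pures Appl.} 89 (2008).
\bibitem{Hammersley} J.~M.~Hammersley. Postulates for subadditive processes. \emph{Ann. Probab.} 2 (1974).
\bibitem{Kriechbaum} X.~Kriechbaum. Tightness for branching random walk in a space-inhomogeneous random environment. arXiv:2408.01555.
\bibitem{MM} B.~Mallein and P.~Mi\l o\'s. Maximal displacement of a supercritical branching random walk in a time-inhomogeneous random environment. \emph{Stochastic Process. Appl.} 129 (2019).
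\bibitem{Nadin} G.~Nadin. Critical travelling waves for general heterogeneous one-dimensional reaction-diffusion equations. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 32 (2015).
\bibitem{NolenKPP} J.~Nolen. A central limit theorem for pulled fronts in a random medium. \emph{Netw. Heterog. Media} 6 (2011).
\bibitem{NolenIgn} J.~Nolen. An invariance principle for random traveling waves in one dimension. \emph{SIAM J. Math. Anal.} 43 (2011).
\bibitem{NR} J.~Nolen and L.~Ryzhik. Traveling waves in a one-dimensional heterogeneous medium. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009).
\bibitem{Rothe} F.~Rothe. Convergence to pushed fronts. \emph{Rocky Mountain J. Math.} 11 (1981).
\bibitem{Stokes} A.~N.~Stokes. On two types of moving front in quasilinear diffusion. \emph{Math. Biosci.} 31 (1976).
\bibitem{Zlatos13} A.~Zlato\v s. Generalized traveling waves in disordered media: existence, uniqueness, and stability. \emph{Arch. Ration. Mech. Anal.} 208 (2013).
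\bibitem{Zlatos17} A.~Zlato\v s. Propagation of reactions in inhomogeneous media. \emph{Comm. Pure Appl. Math.} 70 (2017).
\end{thebibliography}

\section*{Symbol Index}
\addcontentsline{toc}{section}{Symbol Index}
\begin{tabular}{lll}
Symbol & Description & Reference\\ \hline
$a$, $\Lambda$ & linearized reaction and the top of its spectrum & above \eqref{eq:clin}\\
$c^*$, $\clin$ & speed of the front, linear speed & \eqref{eq:cstar}, \eqref{eq:clin}\\
$C_0$, $C_\delta$, $\lambda$ & constants in the deterministic spreading estimates & Lemmata~\ref{Lem:Sub}, \ref{Lem:Comp}\\
$D(k)$ & local delay of a pushed front & \eqref{eq:D}\\
$L$, $\Gamma_M$ & linear passage time, maximal delay relative to it & Proposition~\ref{Prop:Delay}\\
$N$ & inverse of $T$ & \eqref{eq:Inverse}\\
$\Phi_\gamma$, $m_z$ & exponent and decay rate of exponential solutions & \eqref{eq:clin}, \eqref{eq:Riccati}\\
$\tau$, $T$ & passage times on an interval and on the half-line & Definition~\ref{Def:Tau}\\
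$v^{i,j}$, $V$ & solutions that increase in time & Definition~\ref{Def:Tau}\\
$W$, $Q$ & random wall and the cost of clearing it & \eqref{eq:W}, \eqref{eq:Q}
\end{tabular}
\end{document}
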